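\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ox}{\otimes}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\jb}{{\boldsymbol j}}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\Fla}{\mathcal F_\bla}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hq}{\mathcal H^q_\bla}
\newcommand{\LL}{\mathbf L}
\newcommand{\DL}{\tfrac1D\mathcal V^-_\bla}
\newcommand{\Imin}{{I^{\min}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantum cohomology as a Bethe algebra: a short proof]
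{A short proof that quantum cohomology of the cotangent bundle of
a flag variety is a Bethe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov, Rim\'anyi, Tarasov and Varchenko identified the equivariant quantum
cohomology of the cotangent bundle of a partial flag variety with a Yangian
Bethe algebra, and presented it by means of a discrete Wronskian. We deduce
their theorem directly from the Maulik--Okounkov description of quantum
multiplication by divisors. The structure of the Bethe algebra is read off
modulo the equivariant parameter $h$, and the Wronskian relations follow from
exactness of the Koszul complex. The proof uses neither the Bethe ansatz nor
weight functions.
\end{abstract}

\maketitle

\section{Introduction}

The transfer matrices of the $\gln$ {\sl XXX} model generate a commutative
subalgebra of the Yangian, called the Bethe algebra. It depends on nonzero
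complex parameters $q_1,\dots,q_N$. Its image in a Yangian module often has
a geometric meaning.

Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV} studied the Yangian
module formed by the spaces $H_\bla=H^*_{GL_n\times\C^*}(T^*\Fla;\C)$, where
$\Fla$ is the variety of flags
\[
0=F_0\subset F_1\subset\dots\subset F_N=\C^n,\qquad \dim F_i/F_{i-1}=\la_i\,.
\]
Their main result, \cite[Theorem 7.10 and Corollary 7.11]{GRTV}, concerns the
image $\B$ of the Bethe algebra in $\End(H_\bla)$ for distinct $q_1,\dots,q_N$.
It says that $\B$ is the algebra of quantum multiplication described by Maulik
and Okounkov \cite{MO}, and that this algebra has a presentation in terms of
a discrete Wronskian. In this paper we give a short proof of that result,
for all $\bla$ and all distinct $q_i$ and without localization, see
Theorem \ref{main} and Corollary \ref{maincor}.

The proof in \cite{GRTV} rests on two other papers. The structure of $\B$ is
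taken from \cite{MTV2}, where it is found by the Bethe ansatz. The comparison
with geometry is taken from \cite{RTV}, where stable envelopes are expressed
through weight functions. A second proof of the Wronskian description of $\B$,
valid also for $\mathfrak{gl}_{m|n}$, was given by Chernyak, Leurent and Volin
\cite{CLV}. It starts from previously constructed Baxter $Q$-operators, uses
properness of the Wronski map and a Hilbert series computation, and builds on
\cite{MTV2} for cyclicity.

We use none of these results. The argument has three steps.

In Section \ref{sec Bethe} we solve the Baxter difference equation by formal
series $y_1(u),\dots,y_N(u)$ with coefficients in $\B$. Modulo $h$ the equation
for $y_i$ becomes a differential equation of first order, solved by the Chern
polynomial of $F_i/F_{i-1}$. This alone shows that $\B$ is a polynomial algebra
and that $H_\bla$ is a free $\B$-module generated by $1$, see
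Theorem \ref{regular}.

In Section \ref{sec Wr} we show that the $y_i(u)$ are polynomials. The reason
is that the transfer matrix with auxiliary space $S^k\C^N$, taken at one fixed
value of the spectral parameter, solves the Baxter equation as a function
of $k$. Cramer's rule then gives the Wronskian relations, see
Theorem \ref{wronski}.

In Section \ref{sec quantum} we identify the stable envelope map by its
restriction to a single fixed point. Hence quantum multiplication by a divisor
belongs to $\B$, and the theorem follows.

Apart from textbook facts, we quote the commutativity of the Bethe algebra
\cite{KS} and the description of quantum multiplication in \cite{MO} to which
the theorem refers. The latter is stated as Theorem \ref{MO}. Both are also
inputs of the original proof. We do not recompute any Gromov--Witten invariants.

Several of the ideas are known. The recursion for $y_i(u)$ appears in
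\cite{MTV2}, and the quasi-exponential kernel of the Baxter equation is the
subject of \cite{MTV1}. The extraction of $Q$-operators from the poles of the
generating series of symmetric transfer matrices is due to \cite{KLT}, see also
\cite{AKLTZ}. Lemma \ref{koszul} is a case of the quantum MacMahon theorem
\cite{GLZ,CF}, proved by the method of \cite{HL}. Classical limits of Bethe
subalgebras are studied in \cite{IR}, and the cohomology of $\Fla$ is described
through the current algebra in \cite{RSTV}. Lemma \ref{stab} shortens an
$R$-matrix argument of \cite{RTV}. The last step uses, as in \cite{GRTV}, that
divisors separate fixed points. Rationality in $q$ of the quantum product,
which we obtain along the way, is proved for all $T^*(G/P)$ in \cite{CCCL}.
The saving in the present proof comes mainly from reducing the formal solutions
modulo $h$ first. After that no eigenvectors have to be constructed or counted.

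\section{Space $\DL$ and equivariant cohomology}

\subsection{$S_n$-action}
Fix $\bla\in\mathbb Z_{\ge0}^N$ with $\la_1+\dots+\la_N=n$. Let $E=\C^N$ with
basis $v_1,\dots,v_N$, and let $V=E^{\ox n}$. Denote by $e_{ij}^{(a)}$ the
matrix unit $e_{ij}\in\gln$ acting in the $a$-th factor, so that
$e_{ij}=\sum_ae_{ij}^{(a)}$ on $V$. Denote by $P^{(a,b)}$ the transposition of
two factors.

The weight subspace $V_\bla$ has a basis $\{v_I\}$ labeled by decompositions
$I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ with $|I_j|=\la_j$. The $a$-th factor of
$v_I$ is $v_j$ for $a\in I_j$. Let $\Imin$ be the label of
$v_1^{\ox\la_1}\ox\dots\ox v_N^{\ox\la_N}$, and $S_\bla\subset S_n$ its
stabilizer. Set
\[
R=\C[z_1,\dots,z_n]^{S_n}\ox\C[h],\qquad K=\C(z_1,\dots,z_n,h),\qquad
V_K=V_\bla\ox K.
\]
We write $F=\sum_IF_Iv_I$ for $F\in V_K$. A superscript $s_a$ means that the
variables $z_a$ and $z_{a+1}$ are interchanged. The matrix $u+hP$ satisfies the
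Yang--Baxter equation, and $P^2=1$. Hence the operators
\begin{equation}\label{st}
\tilde s_aF=\frac{(z_a-z_{a+1})P^{(a,a+1)}+h}{z_a-z_{a+1}+h}\,F^{s_a},
\qquad a=1,\dots,n-1,
\end{equation}
define a semilinear action of $S_n$ on $V\ox K$. It commutes with $\gln$. Set
\[
D=\prod_{a<b}(z_a-z_b+h),\qquad
Q_\bla=\prod_{i<j}\ \prod_{a\in I^{\min}_i}\ \prod_{b\in I^{\min}_j}(z_a-z_b+h).
\]
As in \cite{GRTV}, denote by $\DL$ the $R$-module of $S_n$-invariant elements
$F\in V_K$ such that $DF$ is a polynomial.

\subsection{$H_\bla$ and $\DL$}
Let $\ga_{i,1},\dots,\ga_{i,\la_i}$ be the Chern roots of $F_i/F_{i-1}$, and let
$h$ be the weight of $\C^*$ on the cotangent fibers. Denote by $\Pc$ the algebra
of polynomials in $h$ and the $\ga_{i,k}$ that are symmetric in
$\ga_{i,1},\dots,\ga_{i,\la_i}$ for each $i$. All variables have degree one.
The standard presentation of $H_\bla$ says that $H_\bla=\Pc$, with the
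$R$-algebra structure given by
\begin{equation}\label{Hrel}
\prod_{i,k}(u-\ga_{i,k})=w(u),\qquad\text{where}\quad w(u)=\prod_{a=1}^n(u-z_a).
\end{equation}
The restriction $f|_I$ of $f\in H_\bla$ to the coordinate flag labeled by $I$
is obtained by substituting the $z_a$, $a\in I_i$, for the $\ga_{i,k}$. The map
$f\mapsto f|_\Imin$ identifies $H_\bla$ with $\C[z_1,\dots,z_n,h]^{S_\bla}$.

\begin{lem}\label{nu}
There is a unique isomorphism of $R$-modules $\nu:H_\bla\to\DL$ such that
\begin{equation}\label{nudef}
Q_\bla\,\nu(f)_\Imin=f|_\Imin\,.
\end{equation}
It is homogeneous of degree $-\deg Q_\bla$, and its image spans $V_K$ over $K$.
\end{lem}

\begin{proof}
Let $U\subset V_K$ be the space of all invariants. By Galois descent,
$U\ox_{K^{S_n}}K=V_K$. Denominators can be cleared by symmetric polynomials,
so $\DL$ spans $V_K$.

Let $F\in U$ and $G=DF$. The equation $\tilde s_aF=F$ gives
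\begin{equation}\label{rec}
F_{s_a(I)}=F_I^{s_a}+h\,\frac{F_I-F_I^{s_a}}{z_a-z_{a+1}}\,,\qquad
G_{s_a(I)}=-G_I^{s_a}+h\,\frac{G_I-G_I^{s_a}}{z_a-z_{a+1}}\,.
\end{equation}
Thus $F$ is determined by $F_\Imin$, which is $S_\bla$-invariant by \eqref{st}.
The spaces $U$ and $K^{S_\bla}$ have the same dimension $[S_n:S_\bla]$ over
$K^{S_n}$. So $F\mapsto F_\Imin$ is a bijection $U\to K^{S_\bla}$. It preserves
degrees by \eqref{rec}.

By \eqref{rec}, $DF$ is a polynomial if and only if $DF_\Imin$ is. Let $a<b$ lie
in the same block of $\Imin$. If $z_a-z_b+h$ divides the denominator of
$F_\Imin$, then so does $z_b-z_a+h$, which is not a factor of $D$. Hence
$DF_\Imin$ is a polynomial if and only if $Q_\bla F_\Imin$ is.
\end{proof}

The map $\nu$ is the map $\nu^-_\bla$ of \cite{GRTV}. Call a matrix
$X\in\End(V_\bla)\ox\C[z_1,\dots,z_n,h]$ {\it admissible\/} if it commutes with
all $\tilde s_a$. Admissible matrices preserve $\DL$, and we let them act on
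$H_\bla$ by $Xf=\nu^{-1}(X\nu(f))$. The action is faithful by Lemma \ref{nu}.

\begin{cor}\label{row}
Let $X$ be admissible and $g\in H_\bla$. If
$X_{\Imin,J}=\delta_{\Imin,J}\,g|_\Imin$ for all $J$, then $X$ acts on $H_\bla$
as multiplication by $g$. If these equalities hold modulo $h$, then $X$ acts on
$H_\bla/hH_\bla$ as multiplication by $g$.
\end{cor}

\begin{proof}
We have $(Xf)|_\Imin=Q_\bla\sum_JX_{\Imin,J}\,\nu(f)_J$. One can set $h=0$ in
this formula because $h$ does not divide $D$.
\end{proof}

\section{Bethe algebra}\label{sec Bethe}

\subsection{Yangian action}
Label the factors of $E\ox V$ by $0,1,\dots,n$, and set
\[
L(u)=\Bigl(1+\frac{hP^{(0,1)}}{u-z_1}\Bigr)\cdots
\Bigl(1+\frac{hP^{(0,n)}}{u-z_n}\Bigr)=\sum_{i,j}e_{ij}\ox L_{ij}(u).
\]
The Yangian action $\phi^-$ of \cite{GRTV} is $T_{ij}(u/h)\mapsto L_{ij}(u)$.
By the Yang--Baxter equation, the $L_{ij}(u)$ commute with the $\tilde s_a$, and
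\begin{equation}\label{RLL}
(u-v+hP)\,L^{[1]}(u)\,L^{[2]}(v)=L^{[2]}(v)\,L^{[1]}(u)\,(u-v+hP)
\end{equation}
on $E\ox E\ox V$. Here $L^{[b]}$ acts on the $b$-th copy of $E$ and on $V$,
and $P$ interchanges the two copies of $E$.

For $\jb=\{j_1<\dots<j_p\}\subset\{1,\dots,N\}$, consider the quantum minor
\[
M_\jb(u)=\sum_{\sigma\in S_p}(-1)^\sigma L_{j_1j_{\sigma(1)}}(u)\,
L_{j_2j_{\sigma(2)}}(u-h)\cdots L_{j_pj_{\sigma(p)}}(u-(p-1)h),
\qquad M_\varnothing=1.
\]
Restrict it to $V_K$, expand in $u^{-1}$, and write $M_\jb(u)=1+h\,m_\jb(u)$,
$m_\jb(u)=\sum_{s\ge1}m_{\jb,s}u^{-s}$.

\begin{lem}\label{modh}
The matrix $m_{\jb,s}$ is admissible and homogeneous of degree $s-1$, and
$m_{\jb,1}=\sum_{j\in\jb}\la_j$. The series $m_\jb(u)$ acts on $H_\bla/hH_\bla$
as multiplication by $\sum_{j\in\jb}\sum_k(u-\ga_{j,k})^{-1}$.
\end{lem}

\begin{proof}
Modulo $h^2$ we have $L_{ij}(u)=\delta_{ij}+h\sum_ae_{ji}^{(a)}/(u-z_a)$. So
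$M_\jb(u)-1$ is divisible by $h$, and
$m_\jb(u)=\sum_{j\in\jb}\sum_ae_{jj}^{(a)}/(u-z_a)$ modulo $h$. It remains to
use the homogeneity of $L(u)$ and Corollary \ref{row}.
\end{proof}

Let $q_1,\dots,q_N$ be distinct nonzero numbers, and
$q_\jb=\prod_{j\in\jb}q_j$. Set
\[
B_p(u)=\sum_{|\jb|=p}q_\jb\,M_\jb(u),\qquad
B_{p,s}=\sum_{|\jb|=p}q_\jb\,m_{\jb,s}\,,\qquad p=0,\dots,N.
\]
The {\it Bethe algebra\/} $\B$ is generated by $h$ and all $B_{p,s}$. It is
commutative by \cite{KS}, see also \cite[Section 1.14]{M}. As a subalgebra of
$\End(H_\bla)$, it is the algebra $\widetilde\B^{\,q-}_\bla$ of \cite{GRTV}.

\subsection{Baxter equation}
Fix $i\in\{1,\dots,N\}$ and set
\[
\theta_{ij}=\frac{q_j}{q_i-q_j}\,,\qquad d_i=\prod_{j\ne i}(1-q_j/q_i),\qquad
\kappa_\jb=d_i^{-1}(-q_i)^{-|\jb|}\,q_\jb\,.
\]
For variables $x_1,\dots,x_N$ we have
\begin{equation}\label{kappa}
\sum_\jb\kappa_\jb\prod_{j\in\jb}(1+x_j)=-x_i\prod_{j\ne i}(1-\theta_{ij}x_j).
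\end{equation}
Hence the $\kappa_\jb$ are polynomials in the $\theta_{ij}$, and
\begin{equation}\label{sums}
\sum_\jb\kappa_\jb=0,\qquad \sum_{\jb\ni j}\kappa_\jb=-\delta_{ij}\,,\qquad
\sum_\jb|\jb|\,\kappa_\jb=-1.
\end{equation}

Let $\mathcal M$ be a $\B$-module. Define an operator on
$\mathcal M((u^{-1}))$ by
\[
\D_i\,y(u)=\sum_\jb\kappa_\jb\,\Bigl(\frac{y(u-|\jb|h)-y(u)}h
+m_\jb(u)\,y(u-|\jb|h)\Bigr).
\]
The difference quotient is defined by Taylor's formula, so $h$ need not be
invertible. The series $\sum_{|\jb|=p}\kappa_\jb\,m_\jb(u)$ has coefficients in
$\B$ for each $p$, so $\D_i$ is well defined. If $h$ acts injectively on
$\mathcal M$, then by \eqref{sums} the equation $\D_i\,y=0$ is equivalent to
the {\it Baxter equation}
\begin{equation}\label{baxter}
\sum_{p=0}^N(-q_i)^{-p}\,B_p(u)\,y(u-ph)=0.
\end{equation}

\begin{lem}\label{formal}
There is a unique series $y_i(u)=u^{\la_i}+\sum_{s\ge1}y_{i,s}u^{\la_i-s}$ with
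$y_{i,s}\in\B$ such that $\D_i\,y_i=0$. It has the following properties.
\begin{enumerate}
\item[(i)] The matrix $y_{i,s}$ is homogeneous of degree $s$ and depends on $q$
as a polynomial in the $\theta_{ij}$.
\item[(ii)] For any $\B$-module $\mathcal M$, every solution of $\D_i\,y=0$ in
$\mathcal M((u^{-1}))$ equals $y_i(u)\,\xi$ for some $\xi\in\mathcal M$.
\item[(iii)] The series $y_i(u)$ acts on $H_\bla/hH_\bla$ as multiplication by
$\prod_k(u-\ga_{i,k})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{sums} and Lemma \ref{modh}, for $\xi\in\mathcal M$ we have
\[
\D_i(u^r\xi)=(r-\la_i)\,u^{r-1}\xi+\text{lower powers of }u.
\]
So the equation $\D_i\,y_i=0$ expresses $s\,y_{i,s}$ through the preceding
coefficients. This gives existence, uniqueness and (i). The same formula shows
that a nonzero solution has degree $\la_i$. Thus a solution is determined by its
coefficient of $u^{\la_i}$, which gives (ii). For $\mathcal M=H_\bla/hH_\bla$,
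formula \eqref{sums} and Lemma \ref{modh} give
\[
\D_i=\frac d{du}-\sum_{k=1}^{\la_i}\frac1{u-\ga_{i,k}}\,.
\]
This operator annihilates $\prod_k(u-\ga_{i,k})\,\xi$ for every $\xi$,
so (iii) follows from (ii).
\end{proof}

\subsection{Regular representation}
Set
\[
Y_i(u)=\prod_{k=1}^{\la_i}(u-\ga_{i,k}+ih)
=u^{\la_i}+\sum_{s=1}^{\la_i}Y_{i,s}\,u^{\la_i-s}.
\]
The $Y_{i,s}$ are free generators of $\Pc$ over $\C[h]$. Define a homomorphism
of $\C[h]$-algebras $\mu$ and a linear map $\alpha$ by
\[
\mu:\Pc\to\B,\quad Y_{i,s}\mapsto y_{i,s}\,,\qquad\qquad
\alpha:\Pc\to H_\bla\,,\quad f\mapsto\mu(f)\,1.
\]

\begin{thm}\label{regular}
The maps $\mu$ and $\alpha$ are bijective. Thus for every $f\in H_\bla$ there
is a unique element $f\bullet{}$ of $\B$ that sends $1$ to $f$. It depends on
$q$ as a polynomial in the $\theta_{ij}$.
\end{thm}

\begin{proof}
Regard $\alpha$ as an endomorphism of $\Pc=H_\bla$. It is $\C[h]$-linear.
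By Lemma \ref{formal}, it preserves degrees and is the identity modulo $h$.
Hence $(1-\alpha)^{d+1}=0$ in degree $d$, and $\alpha$ has the inverse
$\sum_{r\ge0}(1-\alpha)^r$. In particular, $\mu$ is injective.

Given $X\in\B$, choose $g$ with $\mu(g)1=X1$. The element $X-\mu(g)$ commutes
with $\B$ and annihilates $1$. So it annihilates $\B\,1=H_\bla$, and $X=\mu(g)$.
Finally, $f\bullet{}=\mu(\alpha^{-1}f)$, and the last claim follows from
Lemma \ref{formal}\,(i) and the formula for $\alpha^{-1}$.
\end{proof}

\section{Bethe algebra and discrete Wronskian}\label{sec Wr}

\subsection{Exterior and symmetric powers}
For a $\gln$-module $U$, consider the following operators on $U\ox V$:
\[
\Omega_a=\sum_{i,j}e_{ij}\ox e_{ji}^{(a)},\qquad
L_U(u)=\Bigl(1+\frac{h\,\Omega_1}{u-z_1}\Bigr)\cdots
\Bigl(1+\frac{h\,\Omega_n}{u-z_n}\Bigr).
\]
Let $A_b\subset E^{\ox k}$ be the subspace of tensors that are skew-symmetric in
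the factors $b$ and $b+1$. Then $\Lambda^kE=\bigcap_bA_b$ and
$S^kE=E^{\ox k}/\sum_bA_b$. On $E^{\ox k}\ox V$, set
\[
\LL_k(u)=L^{[1]}(u)\,L^{[2]}(u-h)\cdots L^{[k]}(u-(k-1)h).
\]
The next lemma is the usual fusion procedure.

\begin{lem}\label{fusion}
The operator $\LL_k(u)$ preserves every $A_b\ox V$. It acts on $\Lambda^kE\ox V$
as $L_{\Lambda^kE}(u)$, and on $S^kE\ox V$ as $L_{S^kE}(u-(k-1)h)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{RLL} with $v=u-h$. Collecting the factors of
$\LL_k(u)$ that contain a given $z_a$ reduces the other claims to $n=1$. Then
$\LL_k(u)=\prod_{b=1}^k\bigl(1+P_b/(x-b+1)\bigr)$, where $x=(u-z_1)/h$ and $P_b$
interchanges $V$ with the $b$-th copy of $E$. For $b\ne c$ we have
$P_bP_c=P_cP^{(b,c)}=P^{(b,c)}P_b$. So $P_1P_c=-P_c$ on $\Lambda^kE\ox V$, and
$P_bP_k=P_b$ after projection to $S^kE\ox V$. In these two cases, respectively,
\begin{gather*}
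\Bigl(1+\frac{P_1}x\Bigr)\Bigl(1+\frac{P_2+\dots+P_k}{x-1}\Bigr)
=1+\frac{P_1+\dots+P_k}x\,,\\
\Bigl(1+\frac{P_1+\dots+P_{k-1}}{x-k+2}\Bigr)\Bigl(1+\frac{P_k}{x-k+1}\Bigr)
=1+\frac{P_1+\dots+P_k}{x-k+1}\,.
\end{gather*}
The claims follow by induction on $k$.
\end{proof}

Let $\hat q=\operatorname{diag}(q_1,\dots,q_N)\in GL(E)$. By definition,
$M_\jb(u)$ is the diagonal entry of $\LL_p(u)$ at the basis vector
$v_{j_1}\wedge\dots\wedge v_{j_p}$ of $\Lambda^pE$. Also, $\Omega_a=1$ on
$\Lambda^NE\ox V$. Therefore
\begin{equation}\label{Btr}
B_p(u)=\tr_{\Lambda^pE}\bigl(\hat q\,L_{\Lambda^pE}(u)\bigr),\qquad
B_N(u)=q_1\cdots q_N\,\frac{w(u+h)}{w(u)}\,.
\end{equation}
Set $C_k=\tr_{S^kE}\bigl(\hat q\,L_{S^kE}(0)\bigr)$. This operator preserves
weights, and we regard it as an element of $\End_K(V_K)$.

\begin{lem}\label{koszul}
For $k\ge N$ we have \ $\sum_{p=0}^N(-1)^p\,B_p((k-1)h)\,C_{k-p}=0$.
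\end{lem}

\begin{proof}
The space $\Lambda^pE\ox S^{k-p}E$ is the quotient of $U_p=\bigcap_{b<p}A_b$ by
$U_p\cap\sum_{b>p}A_b$. The inclusions $U_p\subset U_{p-1}$ induce, up to nonzero
factors, the differentials of the exact Koszul complex
\[
0\to\Lambda^NE\ox S^{k-N}E\to\dots\to E\ox S^{k-1}E\to S^kE\to0.
\]
Write $\hat q\,\LL_k(u)$ as a matrix with respect to a basis of $V$. Its entries
are operators on $E^{\ox k}$ preserving all $A_b$. So they are endomorphisms of
this exact complex, and the alternating sum of their traces on its terms
vanishes. The operator $\LL_k(u)$ is the product of $\LL_p(u)$ in the first $p$
copies of $E$ and $\LL_{k-p}(u-ph)$ in the remaining copies. For $u=(k-1)h$,
Lemma \ref{fusion} shows that the trace over $\Lambda^pE\ox S^{k-p}E$ equals
$B_p((k-1)h)\,C_{k-p}$.
\end{proof}

\begin{prop}\label{poly}
The series $y_i(u)$ is a polynomial, that is, $y_i(u)=\mu(Y_i(u))$.
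\end{prop}

\begin{proof}
Realize $S^kE$ as the space of forms of degree $k$ in $x_1,\dots,x_N$, with
$e_{ij}=x_i\,\partial/\partial x_j$. The diagonal entry of $L_{S^kE}(0)$ at the
monomial $x_1^{r_1}\cdots x_N^{r_N}$ is then a polynomial $\pi(r_1,\dots,r_N)$,
the same for all $k$. Its coefficients are matrices over
$\C[h,z_1^{-1},\dots,z_n^{-1}]$, and $\pi=1$ at $h=0$. The series
\[
\sum_{k\ge0}C_k\,x^k=\sum_{r_1,\dots,r_N\ge0}
\pi(r_1,\dots,r_N)\,(q_1x)^{r_1}\cdots(q_Nx)^{r_N}
\]
is a rational function of $x$ that vanishes at infinity and has poles only at
the points $1/q_i$. Expansion in partial fractions gives
\[
C_k=\sum_{i=1}^Nq_i^k\,Z_i(k),
\]
where the $Z_i$ are matrix polynomials. At $h=0$ the rational function is
$\prod_j(1-q_jx)^{-1}$, and $Z_i$ is the scalar $d_i^{-1}$. Hence
$\det Z_i\ne0$.

Substitute this expression in Lemma \ref{koszul}. The sequences
$q_1^k,\dots,q_N^k$ are linearly independent over rational functions of $k$,
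so for each $i$,
\[
\sum_{p=0}^N(-q_i)^{-p}\,B_p((k-1)h)\,Z_i(k-p)=0
\]
identically in $k$. Thus $Z_i(u/h+1)$ satisfies \eqref{baxter}. By
Lemma \ref{formal}\,(ii) for $\mathcal M=\End_K(V_K)$, we have
$Z_i(u/h+1)=y_i(u)\,\xi$ with a matrix $\xi$ independent of $u$. This matrix is
invertible since $\det Z_i\ne0$. So $y_i(u)=Z_i(u/h+1)\,\xi^{-1}$ is
a polynomial.
\end{proof}

\subsection{Algebra $\Hq$}
Consider the $N\times(N+1)$ matrix
\begin{equation}\label{matrix}
\bigl(q_i^{N-j}\,Y_i(u-jh)\bigr),\qquad i=1,\dots,N,\quad j=0,\dots,N.
\end{equation}
Let $W_p(u)$ be the minor obtained by deleting the column $j=p$. The
{\it discrete Wronskian}
\[
W(u)=W_0(u)=\det\Bigl(q_i^{N-j}\prod_{k=1}^{\la_i}
\bigl(u-\ga_{i,k}+h(i-j)\bigr)\Bigr)_{i,j=1}^N
\]
has degree $n$ in $u$ and leading coefficient $\prod_{i<j}(q_i-q_j)$. Denote by
$\Hq$ the algebra generated by $R$ and $\Pc$ over $\C[h]$ with the relations
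\begin{equation}\label{Wrel}
W(u)=w(u)\prod_{i<j}(q_i-q_j).
\end{equation}
These relations only express the coefficients of $w(u)$ through elements
of $\Pc$. So $\Hq$ is the algebra $\Pc$ with the $R$-algebra structure
\eqref{Wrel} in place of \eqref{Hrel}.

\begin{thm}\label{wronski}
The map $\mu:\Hq\to\B$ is an isomorphism of $R$-algebras, and it sends
$W_p(u)/W(u)$ to $B_p(u)$ for all $p$. The maps $\mu$ and $\alpha$ identify the
regular representation of $\Hq$ with the $\B$-module $H_\bla$.
\end{thm}

\begin{proof}
By Proposition \ref{poly} and \eqref{baxter}, the image of the matrix
\eqref{matrix} under $\mu$ annihilates the vector
$\bigl((-1)^pB_p(u)\bigr)_{p=0}^N$. Here $B_0=1$, and $\mu(W(u))$ is invertible
in $\B((u^{-1}))$. Cramer's rule gives $B_p(u)=\mu\bigl(W_p(u)/W(u)\bigr)$.

Take $p=N$. Since $W_N(u)=q_1\cdots q_N\,W(u+h)$, formula \eqref{Btr} shows that
the series $\mu(W(u))/w(u)\in\B[[u^{-1}]]$ is invariant under $u\mapsto u+h$.
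As $h$ is not a zero divisor, the series is constant. Thus $\mu$ respects
\eqref{Wrel}, so it is $R$-linear. The rest is Theorem \ref{regular}.
\end{proof}

The property $W_p/W\mapsto B_p$ is the definition of the map $\mu^{q-}_\bla$ in
\cite{GRTV}. Hence $f\bullet g=\alpha(\alpha^{-1}f\cdot\alpha^{-1}g)$ is the
multiplication $\bullet$ on $H_\bla$ introduced there.

\begin{example}
Let $N=n=2$, $\bla=(1,1)$, and $\theta=\theta_{12}$. In the basis $v_1\ox v_2$,
$v_2\ox v_1$, the first step of the recursion for $y_1(u)$ gives
\[
\mu(\ga_{1,1})=\begin{pmatrix}z_1&0\\h&z_2\end{pmatrix}
+h\theta\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Elimination of $\ga_{2,1}$ from \eqref{Wrel} gives
\[
\ga_{1,1}^2-(z_1+z_2+2h\theta)\,\ga_{1,1}+z_1z_2+h\theta\,(z_1+z_2-h)=0,
\]
which is the characteristic equation of this matrix.
\end{example}

\section{Quantum multiplication on $H_\bla$}\label{sec quantum}

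\subsection{Dynamical Hamiltonians}
For $i\ne j$, set $G_{ij}=e_{ji}e_{ij}$ if $\la_i\ge\la_j$, and
$G_{ij}=e_{ij}e_{ji}$ otherwise. On $V_\bla$, the operators $e_{ij}e_{ji}$,
$e_{ji}e_{ij}$ and $\sum_{a\ne b}e_{ji}^{(a)}e_{ij}^{(b)}$ differ by scalars.
Set
\begin{align*}
X_i^\infty&=\sum_az_ae_{ii}^{(a)}
+h\sum_{j>i}\sum_{a<b}e_{ji}^{(a)}e_{ij}^{(b)}
-h\sum_{j<i}\sum_{a>b}e_{ji}^{(a)}e_{ij}^{(b)},\\
X_i^q&=X_i^\infty+h\sum_{j<i}\frac{q_i}{q_i-q_j}\,G_{ij}
+h\sum_{j>i}\frac{q_j}{q_i-q_j}\,G_{ij}\,.
\end{align*}
The $X_i^q$ are the dynamical Hamiltonians $\phi^-(X^{q-}_{\bla,i})$ of
\cite{GRTV}. Let $c_i=\ga_{i,1}+\dots+\ga_{i,\la_i}\in H_\bla$.

\begin{lem}\label{dyn}
The matrix $X_i^\infty$ is admissible and acts on $H_\bla$ as multiplication
by $c_i$. Moreover, $X_i^q\in\B$ and $X_i^q\,1=c_i$.
\end{lem}

\begin{proof}
Write $X\sim X'$ if $X-X'$ is a scalar in $\C h$. The coefficient of $u^{-2}$ in
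$h^{-1}L_{ii}(u)$ is the admissible matrix
\[
\ell_i=\sum_az_ae_{ii}^{(a)}+h\sum_{j}\sum_{a<b}e_{ji}^{(a)}e_{ij}^{(b)}
\ \sim\ X_i^\infty+h\sum_{j<i}G_{ij}\,.
\]
So $X_i^\infty$ is admissible. Each term of its two double sums produces only
basis vectors in which a larger index precedes a smaller one. These terms do not
contribute to the row $\Imin$, and the first claim follows from
Corollary \ref{row}.

Only the identity and the transpositions contribute to the coefficient of
$u^{-2}$ in $M_\jb(u)$. This gives
$m_{\jb,2}\sim\sum_{j\in\jb}\ell_j-h\sum_{j,l\in\jb,\ j<l}G_{jl}$. By the linear
and quadratic terms of \eqref{kappa},
\[
-\sum_\jb\kappa_\jb\,m_{\jb,2}\ \sim\
\ell_i+h\sum_{j\ne i}\theta_{ij}\,G_{ij}\ \sim\ X_i^q.
\]
Hence $X_i^q\in\B$.

Let $i\ne j$ and $\la_i\ge\la_j$. Suppose that $e_{ij}\,\nu(1)\ne0$. Its weight
$\bla'$ has $\la'_i=\la_i+1$ and $\la'_j=\la_j-1$. By Lemma \ref{nu} it
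corresponds to a polynomial in $H_{\bla'}$ of degree
$\deg Q_{\bla'}-\deg Q_\bla=\la_j-\la_i-1<0$, which is impossible. So all
$G_{ij}$ annihilate $1\in H_\bla$, and $X_i^q\,1=c_i$.
\end{proof}

\subsection{Stable envelopes}
Let $H_K$ be the cohomology of $T^*\Fla$, equivariant with respect to the
maximal torus of $GL_n\times\C^*$ and tensored with $K$. By localization, $H_K$
is the algebra of all tuples $(f|_I)$ of elements of $K$. The group $S_n$ acts
on it by $(\sigma f)|_{\sigma(I)}=\sigma(f|_I)$. The subalgebra
$H_\bla\subset H_K$ consists of invariant elements.

The quantum product $*$ of \cite{MO} is a commutative, associative,
$K[[t]]$-bilinear product on $H_K[[t]]$, where $t=(t_1,\dots,t_{N-1})$. Its unit
is $1$, and at $t=0$ it is the ordinary product. Its restriction to $H_\bla$,
together with the undeformed Poincar\'e pairing on $T^*\Fla$, defines
$QH_{GL_n\times\C^*}(T^*\Fla;\C)$. We use the modified product of \cite{MO}, in
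which the sign given by the canonical theta characteristic is absorbed in the
variables $t_i$. As in \cite{GRTV}, the parameter $\hbar$ of \cite{MO} is $-h$,
and
\[
t_i=q_{i+1}/q_i\,.
\]
Notice that the $\theta_{ij}$ are rational functions of $t$, regular at $t=0$.

Let $\Stab:V_K\to H_K$ be the stable envelope map for the chamber
$z_1<\dots<z_n$, polarized by the cotangent fibers. It is a $K$-linear
isomorphism. We use the following three properties.

\begin{thm}[\cite{MO}]\label{MO}
For $F\in V_K$ we have
\begin{enumerate}
\item[(a)] $(\Stab F)|_\Imin=Q_\bla\,F_\Imin$;
\item[(b)] $s_a\Stab F=\Stab(\tilde s_aF)$ for $a=1,\dots,n-1$;
\item[(c)] for some scalars $\varepsilon_i\in K[[t]]$ independent of $F$,
\[
c_i*\Stab F=c_i\Stab F+\Stab\Bigl(
h\sum_{j<i}\frac{q_i\,e_{ij}e_{ji}}{q_i-q_j}\,F
+h\sum_{j>i}\frac{q_j\,e_{ij}e_{ji}}{q_i-q_j}\,F+\varepsilon_iF\Bigr).
\]
\end{enumerate}
\end{thm}

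Part (a) consists of the support and normalization axioms
\cite[Theorem 3.3.4]{MO} at the fixed point $\Imin$. That point lies in the open
Schubert cell, and $Q_\bla$ is the Euler class of its cotangent fiber. Part (b)
is the computation for $T^*\mathbb P^1$ in
\cite[Example 4.1.2, Section 4.1.6]{MO}. Indeed, the envelope across the wall
$z_a=z_{a+1}$ is found there to be
\[
\Stab'=\Stab\circ\,\frac{z_a-z_{a+1}+hP^{(a,a+1)}}{z_a-z_{a+1}+h}\,,
\]
and $s_a\Stab v_I=\Stab'v_{s_a(I)}$ by symmetry. Part (c) is the divisor formula
\cite[Theorem 10.2.1]{MO} in the stable basis, cf.\ \cite[Theorem 1.1]{S}.

\begin{lem}\label{stab}
We have $\Stab\nu(f)=f$ for all $f\in H_\bla$.
\end{lem}

\begin{proof}
Both sides are $S_n$-invariant by (b). They agree at $\Imin$ by (a) and
\eqref{nudef}. The group $S_n$ acts transitively on the fixed points.
\end{proof}

Thus $H_\bla$ spans $H_K$, and the action of an admissible matrix $X$ on
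$H_\bla$ extends to $H_K$ as $\Stab\circ X\circ\Stab^{-1}$.

\subsection{Bethe algebra and quantum cohomology}

\begin{thm}\label{main}
For $f,g\in H_\bla$, the series $f*g$ is the expansion at $t=0$ of the function
$f\bullet g$, which is regular for all distinct nonzero $q_1,\dots,q_N$.
For every such $q$, the space $H_\bla$ with the product $\bullet$ and the
Poincar\'e pairing on $T^*\Fla$ is the algebra
$QH_{GL_n\times\C^*}(T^*\Fla;\C)$. The operators of quantum multiplication form
the Bethe algebra $\B$, and $c_i*{}=X_i^q$ for all $i$.
\end{thm}

\begin{proof}
By Theorem \ref{regular}, the operator $f\bullet{}$ is a polynomial in the
$\theta_{ij}$, and so is $X_i^q$. Hence both can be expanded to
$K[[t]]$-linear operators on $H_K[[t]]$. The identities
\[
[\,f\bullet{}\,,X_i^q\,]=0,\qquad f\bullet1=f,\qquad X_i^q\,1=c_i
\]
hold for all distinct nonzero $q_1,\dots,q_N$, so they hold for the expansions.

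By Theorem \ref{MO}\,(c) and Lemmas \ref{dyn} and \ref{stab}, the operators
$c_i*{}$ and $X_i^q$ differ by a scalar. Both send $1$ to $c_i$, so they are
equal.

The restrictions $c_i|_I=\sum_{a\in I_i}z_a$ separate the fixed points. So some
monomials in the $c_i$ form a basis of $H_K$ over $K$. The same monomials taken
with respect to $*$ form a basis of $H_K[[t]]$ over $K[[t]]$. The operators
$f*{}$ and $f\bullet{}$ commute with all $c_i*{}$ and agree on $1$. Therefore
they agree on this basis, and $f*{}=f\bullet{}$. By Theorem \ref{regular}, the
operators $f\bullet{}$ exhaust $\B$.
\end{proof}

The equality $c_i*{}=X_i^q$ identifies the quantum connection with the
dynamical connection.

\begin{cor}\label{maincor}
For all distinct nonzero $q_1,\dots,q_N$, the map $\alpha$ is an isomorphism of
$R$-algebras $\Hq\to QH_{GL_n\times\C^*}(T^*\Fla;\C)$.
\end{cor}

\begin{proof}
Combine Theorems \ref{wronski} and \ref{main}.
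\end{proof}

\section{Algebra $\B^\infty$ and space $\mathcal V^+_\bla$}

The companion results of \cite{GRTV} on the limit $q_{i+1}/q_i\to0$ and on the
second Yangian module follow from the same lemmas. They were not used above.
Let $\B^\infty$ be the algebra generated by $h$ and all $m_{\{1,\dots,p\},s}$.

\begin{prop}\label{infty}
The series $M_{\{1,\dots,p\}}(u)$ acts on $H_\bla$ as multiplication by
$\prod_{i\le p}\prod_k\bigl(1+h/(u-\ga_{i,k})\bigr)$. The algebra $\B^\infty$ is
the algebra of ordinary multiplication on $H_\bla$.
\end{prop}

\begin{proof}
Let $\omega=v_1\wedge\dots\wedge v_p$. The matrices $\Omega_a$ are symmetric.
So, by Lemma \ref{fusion}, the row $\Imin$ of $M_{\{1,\dots,p\}}(u)$ is found by
applying the factors $1+h\Omega_a/(u-z_a)$ to $\omega\ox v_\Imin$ in the order
$a=1,\dots,n$ and taking the $\omega$-component. On $\Lambda^pE$ and the $a$-th
factor of $V$ we have $\Omega_a(\eta\ox v_j)=\sum_le_{jl}\,\eta\ox v_l$. For
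$j\le p$ this operator fixes $\omega\ox v_j$. For $j>p$ the result has no
$\omega$-component, whatever $\eta$ is. Now Corollary \ref{row} gives the first
claim.

Hence $\B^\infty$ is a graded subalgebra of $H_\bla$ containing $h$. By
Lemma \ref{modh}, its image in $H_\bla/hH_\bla$ contains all power sums
$\sum_k\ga_{i,k}^{\,s}$. So $\B^\infty=H_\bla$ by induction on the degree.
\end{proof}

After the order of the tensor factors and of the variables $z_a$ is reversed,
the module $\mathcal V^+_\bla$ of \cite{GRTV} becomes the space of polynomial
elements of $\DL$. We denote this space by the same symbol.

\begin{prop}
The space $\mathcal V^+_\bla$ is a free module of rank one over each of the
algebras $\B$ and $\B^\infty$, with generator $\sum_Iv_I$.
\end{prop}

\begin{proof}
Define $Q\in H_\bla$ by $Q|_\Imin=Q_\bla$. By \eqref{nudef} and \eqref{rec}, we
have $\nu(Q)=\sum_Iv_I$ and $\mathcal V^+_\bla=\nu(QH_\bla)$. This proves the
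claim for $\B^\infty$. The algebra $\B$ preserves $\mathcal V^+_\bla$, so
$f\mapsto Q^{-1}\bigl(\mu(f)\,Q\bigr)$ is a graded $\C[h]$-linear endomorphism of
$\Pc$. It is the identity modulo $h$ by Lemma \ref{formal}\,(iii). Hence it is
bijective, as in the proof of Theorem \ref{regular}.
\end{proof}

\end{document}
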